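\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\pf}{\noindent\textbf{Proof. }}
\newcommand{\eop}{\hfill$\blacksquare$\medskip}
\newcommand{\pfof}[1]{\bigskip\noindent\textbf{Proof of Statement (#1) of Theorem \ref{main}}\medskip}

\begin{document}

\begin{center}
{\Large\bf The Uniqueness Threshold for a Class of Fractional SPDEs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract.} We study non-autonomous parabolic equations on a bounded domain $D\subset\R^d$, driven by a term $h(u)W(dt)$, where $W$ is an infinite-dimensional fractional noise with Hurst parameter $H>\frac12$. For Lipschitz $h$ we show that mild and variational solutions exist, coincide, and are H\"older continuous in time of every order below $H$. If $h'$ is $\gamma$-H\"older continuous, the solution is unique in every dimension as soon as $H\ge\frac1{1+\gamma}$, the endpoint included. This condition is optimal: for every $H\in(\frac12,\frac1{1+\gamma})$ we construct an equation which almost surely has two distinct adapted solutions. In particular, Lipschitz continuity of $h$ is not sufficient for any $H$. It becomes sufficient, for all $H>\frac12$, if $h$ has no zeros and the noise contains a uniformly positive mode.
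\medskip

\noindent{\bf AMS Subject Classification}\\
{\sl Primary}: 60H15, 35R60, 35A02. {\sl Secondary}: 60G22, 60G17, 60L20.

\section{Introduction and Outline}

When the Hurst parameter $H$ exceeds $\frac12$, integrals with respect to fractional Brownian motion (fBm) can be defined path by path (\cite{young}, \cite{zahle}). An ordinary differential equation driven by fBm then has a unique solution if the derivative of its coefficient is $\gamma$-H\"older continuous with $H(1+\gamma)>1$ (see \cite{nr}). Davie \cite{davie} settled the critical case for paths of finite $p$-variation and gave counterexamples below it. These counterexamples rely on a coefficient tuned to the driving path, and randomness can improve matters considerably. Indeed, Matsuda and Mayorcas \cite{mm} prove pathwise uniqueness for every elliptic coefficient of H\"older exponent larger than $\frac1{2H}$, hence for every elliptic Lipschitz coefficient.

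Pathwise theories of parabolic equations have been developed in \cite{mn}, \cite{glt} and \cite{ghn}, among others. The class we consider was introduced by Nualart and Vuillermot \cite{nv}. Its noise is merely bounded in space and is multiplied by a function $h(u)$ of the solution. They constructed variational solutions when $h'$ is $\gamma$-H\"older continuous and $H>\frac1{1+\gamma}$, and obtained uniqueness for affine $h$; see \cite{dtv} for unbounded domains. Sanz-Sol\'e and Vuillermot \cite{sv} showed that these solutions are mild. For $H>\frac1{1+\gamma}\vee\frac{d+1}{d+2}$ they also proved that mild solutions are H\"older continuous in $L^2(D)$, with an exponent below $\frac12$, and that they are unique when $h$ is affine. They left open whether their uniqueness estimate extends to all Lipschitz functions $h$. Ralchenko and Shevchenko \cite{rs} later proved uniqueness for non-affine $h$ with a Lipschitz derivative, again for $H>\frac{d+1}{d+2}$.

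In this article we determine how much H\"older regularity of $h'$ is needed. Uniqueness holds throughout the class, in all dimensions, if and only if $H(1+\gamma)\ge1$. Thus the question of \cite{sv} has a negative answer, and the result of \cite{mm} has no analogue here even when $h\geq1$. We also show that a simple condition on the covariance restores uniqueness for Lipschitz $h$ without zeros.

We now fix the setting, which is that of \cite{sv}. Let $T>0$ and let $D\subset\R^d$ be a bounded domain with boundary of class $\cC^{2+\beta}$, $\beta\in(0,1)$, and outer normal $n$. We write $\|\cdot\|_p$ for the norm of $L^p=L^p(D)$ and $(\cdot,\cdot)_2$ for the inner product of $L^2$. Let $(e_i)_{i\ge1}$ be an orthonormal basis of $L^2$ with $\sup_i\|e_i\|_\infty<\infty$, and define the covariance operator $C$ by $Ce_i=\lambda_ie_i$, where $\lambda_i>0$. Given independent standard fBms $B_i$ with parameter $H\in(\frac12,1)$ on a complete probability space, set
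\[
W(x,t)=\sum_{i\ge1}\lambda_i^{1/2}e_i(x)B_i(t).
\]
The problem under study is
\begin{equation}\label{P}
\begin{aligned}
du&=\big(\operatorname{div}(k(x,t)\nabla u)+g(u)\big)\,dt+h(u)\,W(x,dt)&&\text{in }D\times(0,T],\\
u(\cdot,0)&=\varphi\ \text{ in }\overline D,\qquad (k\nabla u)\cdot n=0&&\text{on }\partial D\times(0,T].
\end{aligned}
\end{equation}
Our standing hypotheses are the following.
\begin{description}
\item[(C)] $\sum_i\lambda_i^{1/2}<\infty$.
\item[(K)] The matrix $k$ is symmetric and uniformly positive definite. Its entries belong to $\cC^{\beta,\beta'}(\overline D\times[0,T])$ for some $\beta'\in(\frac12,1]$, their spatial derivatives belong to $\cC^{\beta,\beta/2}(\overline D\times[0,T])$, and $kn$ is of class $\cC^{1+\beta,(1+\beta)/2}$ on $\partial D\times[0,T]$.
\item[(L)] The functions $g,h:\R\to\R$ are Lipschitz continuous.
\item[(I)] $\varphi\in\cC^{2+\beta}(\overline D)$ satisfies the boundary condition at $t=0$.
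\end{description}

Integrals with respect to $B_i$ are generalized Stieltjes integrals (\cite{zahle}, \cite{nr}, \cite{mn}). We recall what we need about them. Let $0<\alpha<\frac12$, let $B$ be a real function with finite H\"older seminorm $[B]_\eta$, where $\eta>1-\alpha$, and let $F$ be bounded with values in $\R$ or $L^2$. Then
\begin{equation}\label{stieltjes}
\Big\|\int_s^tF\,dB\Big\|\le c\,[B]_\eta(t-s)^{\eta+\alpha-1}\int_s^t\Big(\frac{\|F(r)\|}{(r-s)^\alpha}+\int_s^r\frac{\|F(r)-F(r')\|}{(r-r')^{1+\alpha}}\,dr'\Big)dr,
\end{equation}
the integral being defined whenever the right-hand side is finite. It is additive in the interval of integration. It equals $\int F\dot B\,dr$ if $B$ is Lipschitz, and it equals the Young integral if $F$ is H\"older continuous of order larger than $\alpha$.

The article is organized as follows. Section \ref{s2} contains the two notions of solution, the main theorem, and a discussion of its scope and of the methods. All proofs are given in Section \ref{s3}.

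\section{Statement and Discussion of the Results}\label{s2}

Fix $\alpha\in(1-H,\frac12)$. As in \cite{nv} and \cite{sv}, let $\mathcal B^{\alpha,2}$ be the space of measurable maps $u:[0,T]\to L^2$ such that
\[
\|u\|_{\alpha,2,T}^2:=\sup_{t\le T}\|u(t)\|_2^2+\int_0^T\Big(\int_0^t\frac{\|u(t)-u(r)\|_2}{(t-r)^{1+\alpha}}\,dr\Big)^2dt<\infty .
\]
The definitions below refer to a fixed realization of the noise. A random field is a solution if almost all of its paths are.

\begin{definition}
A function $u\in L^2(0,T;H^1(D))\cap\mathcal B^{\alpha,2}$ is a variational solution to \eqref{P} if, for all $t\in[0,T]$ and $v\in H^1(D\times(0,T))$,
\begin{align}
(v(t),u(t))_2={}&(v(0),\varphi)_2+\int_0^t\big[(\partial_rv,u)_2-(\nabla v,k\nabla u)_2\big]dr\nonumber\\
&+\int_0^t(v,g(u))_2\,dr+\sum_i\lambda_i^{1/2}\int_0^t(v,h(u)e_i)_2\,dB_i.\label{var}
\end{align}
\end{definition}

Let $U(t,s)$ be the evolution operators of \eqref{P} with $g=h=0$, and let $G(x,t;y,s)$ be their kernel. We use the following classical consequences of (K) and (I); see \cite{ez}, \cite{lsu}, and also \cite{sv}. We have $G\ge0$, $U(t,s)1=1$, $U(t,r)U(r,s)=U(t,s)$ and
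\begin{equation}\label{gauss}
G+(t-s)^{\frac12}|\nabla_xG|+(t-s)\big(|\partial_tG|+|\partial_sG|\big)\le c\,(t-s)^{-\frac d2}\exp\Big(-\frac{|x-y|^2}{c(t-s)}\Big).
\end{equation}
Moreover, $U(t,0)\varphi$ has bounded first derivatives in $x$ and $t$.

\begin{definition}
A function $u\in L^2(0,T;H^1(D))\cap\mathcal B^{\alpha,2}$ is a mild solution to \eqref{P} if, for all $t\in[0,T]$,
\begin{equation}\label{mild}
u(t)=U(t,0)\varphi+\int_0^tU(t,r)g(u(r))\,dr+\sum_i\lambda_i^{1/2}\int_0^tU(t,r)\big[h(u(r))e_i\big]\,dB_i(r).
\end{equation}
\end{definition}

Our results are collected in the next theorem.

\begin{theorem}\label{main}
Let $d\ge1$ and $H\in(\frac12,1)$, and assume (C), (K), (L) and (I).
\begin{description}
\item[(a)] Almost surely, the mild and the variational solutions to \eqref{P} form one and the same nonempty set, which does not depend on $\alpha$. This set has a smallest element $\underline u$ and a largest element $\overline u$, and both are adapted to the filtration of $W$. Every solution has a bounded spatial gradient and belongs to $\cC^\theta([0,T];\cC(\overline D))$ for all $\theta<H$. If $h\circ\varphi\not\equiv0$, no solution belongs to $\cC^H([0,T];L^2)$.
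\item[(b)] Suppose that $h'$ is locally H\"older continuous with exponent $\gamma\in(0,1]$ and that $H\ge\frac1{1+\gamma}$. Then, almost surely, \eqref{P} has exactly one solution.
\item[(c)] Let $\gamma\in(0,1)$ and $H<\frac1{1+\gamma}$. Take $D=(0,1)$, $k=1$, $g=0$ and
\begin{equation}\label{h}
h(y)=1+\int_0^y\min(r_+,1)^\gamma\,dr,
\end{equation}
so that $h\ge1$ and $h'$ is bounded and $\gamma$-H\"older continuous. There exist $(e_i)$, $(\lambda_i)$ and a smooth $\varphi$, satisfying all the hypotheses, such that almost surely $\underline u\ne\overline u$ on every interval $[0,t]$, $t>0$.
\item[(d)] Suppose that $h$ has no zeros and that the range of $C^{1/2}$ contains a function $\psi$ with $\operatorname{ess\,inf}_D\psi>0$. Then, almost surely, \eqref{P} has exactly one solution.
\end{description}
\end{theorem}

\noindent{\bf Remarks}
\begin{enumerate}
\item In (b) and (d), uniqueness holds path by path, with no adaptedness requirement. The exceptional null set in (b) does not depend on $k$, $g$, $h$ or $\varphi$. In (c) the two solutions are adapted and ordered, so pathwise uniqueness and uniqueness in law both fail. Since $\gamma$ may be small, they fail under (L) for every $H\in(\frac12,1)$.

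\item Statement (d) applies, for instance, whenever one of the $e_i$ is constant. It requires nothing of $h$ beyond (L) and the absence of zeros. Uniform positivity of $\psi$ cannot be replaced by positivity almost everywhere, as the example in (c) will show. That example is one-dimensional and its covariance is specially designed. We do not know whether (d) remains true when $h$ has zeros.

\item The threshold has a simple heuristic explanation. A mode of the noise with wavelength $\ell^{1/2}$ displaces the solution by about $\ell^H$, and produces on average a drift of order $\ell^{2H-1}h'(u)$. If $h'(u)=u_+^\gamma$, this drift has a Peano branch of size $\ell^{(2H-1)/(1-\gamma)}$. The branch outgrows the displacement precisely when $H(1+\gamma)<1$.

\item Several of our tools are borrowed. Convolutions are defined by integration by parts, as in \cite{pv}. Working with the supremum norm in space is also the approach of \cite{rs}. In (b) we regard the difference of two solutions as solving a linear equation, as in \cite{mm}, and use a greedy partition in the spirit of \cite{cll}. At the endpoint the driver of that linear equation cannot be defined by Young's theorem, and fBm has infinite $\frac1H$-variation, so the critical result of \cite{davie} is no substitute. We balance a truncation of the driver against the growth it causes. The basis in (c) comes from the matrix construction of Olevskii used in \cite{op}. Comparison arguments have long been combined with changes of measure (\cite{gp}, \cite{al}), and monotonicity along a Gaussian direction is used in \cite{sm} for an ordinary equation with additive noise. Statement (d) rests on a related idea.
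\end{enumerate}

\section{Proofs of the Results}\label{s3}

We write $c,c'$ for positive deterministic constants and $R$ for finite constants that may depend on the noise and on the solutions under consideration. The $\theta$-H\"older seminorm of $f:\Delta\to L^p$ is denoted by $[f]_{\theta,p;\Delta}$. We omit $p$ if $p=\infty$, and the interval $\Delta$ if it is $[0,T]$. Since $\E[B_i]_\eta<\infty$ for $\eta<H$, Hypothesis (C) shows that almost surely
\begin{equation}\label{good}
\sum_i\lambda_i^{1/2}[B_i]_\eta<\infty\quad\text{for all }\eta<H.
\end{equation}
We work on this event and fix $\eta\in(1-\alpha,H)$. Thus $\eta>\frac12$ and $W\in\cC^\eta([0,T];L^\infty)$. For $\theta+\eta>1$ and $r\in[s,t]$, Young's inequality \cite{young} reads
\begin{equation}\label{young}
\Big\|\int_s^tf\,dA-f(r)\big(A(t)-A(s)\big)\Big\|_p\le c\,[f]_{\theta,p;[s,t]}[A]_{\eta;[s,t]}(t-s)^{\theta+\eta}.
\end{equation}
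When $p=\infty$ we also use it pointwise in $x$.

Let $2\le p\le q\le\infty$ and $\sigma=\frac d2(\frac1p-\frac1q)$. From \eqref{gauss}, after factorizing $U=U(t,s)$ at the midpoint of $[s,t]$ for the mixed derivatives, we get
\begin{equation}\label{op}
\begin{aligned}
\|\partial_t^j\partial_s^lU\|_{p\to q}&\le c\,(t-s)^{-j-l-\sigma},\\
\|\nabla\partial_s^lU\|_{p\to p}&\le c\,(t-s)^{-l-\frac12},
\end{aligned}
\qquad j,l\in\{0,1\}.
\end{equation}
For a H\"older continuous path $J$ in $L^p$, put
\begin{equation}\label{V}
V_sJ(t)=U(t,s)\big(J(t)-J(s)\big)+\int_s^t\partial_rU(t,r)\big(J(t)-J(r)\big)\,dr .
\end{equation}
If $J$ is Lipschitz, integration by parts gives $V_sJ(t)=\int_s^tU(t,r)\dot J(r)\,dr$. For a nonnegative function $\iota$ of two variables and $s<t$, define
\[
\mathcal K_\sigma\iota(s,t)=\frac{t-s}{t}\,\frac{\iota(0,s)}{s^\sigma}+\frac{\iota(s,t)}{(t-s)^\sigma}+\int_s^t\frac{\iota(r,t)\,dr}{(t-r)^{1+\sigma}}+\int_0^s\frac{(t-s)\,\iota(r,s)\,dr}{(t-r)(s-r)^{1+\sigma}},
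\]
the first term being absent if $s=0$. A direct computation shows that, for $\sigma<\theta<1$,
\begin{equation}\label{K}
\iota(s,t)\le(t-s)^\theta\ \text{ for all }s<t\quad\Longrightarrow\quad\mathcal K_\sigma\iota(s,t)\le c\,(t-s)^{\theta-\sigma}.
\end{equation}

\begin{lemma}\label{lV}
Let $\sigma<\theta<1$, $J\in\cC^\theta([0,T];L^p)$ and $\iota(s,t)=\|J(t)-J(s)\|_p$. Then, for $s<t$:
\begin{description}
\item[(i)] $\|V_0J(t)-V_0J(s)\|_q\le c\,\mathcal K_\sigma\iota(s,t)$;
\item[(ii)] $[V_sJ]_{\theta-\sigma,q;[s,t]}\le c\,[J]_{\theta,p;[s,t]}$, and if $\theta>\frac12$ then $\|\nabla V_sJ(t)\|_p\le c\,[J]_{\theta,p;[s,t]}$;
\item[(iii)] $V_0J(t)=U(t,s)V_0J(s)+V_sJ(t)$.
\end{description}
\end{lemma}

\pf Splitting the integral in \eqref{V} at $s$, we obtain
\begin{align*}
V_0J(t)-V_0J(s)={}&\big(U(t,0)-U(s,0)\big)\big(J(s)-J(0)\big)+V_sJ(t)\\
&+\int_0^s\big(\partial_rU(t,r)-\partial_rU(s,r)\big)\big(J(s)-J(r)\big)\,dr .
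\end{align*}
For $l\in\{0,1\}$, \eqref{op} gives
\[
\|\partial_r^lU(t,r)-\partial_r^lU(s,r)\|_{p\to q}\le c\,(s-r)^{-l-\sigma}\min\Big(1,\frac{t-s}{s-r}\Big)\le c'(s-r)^{-l-\sigma}\,\frac{t-s}{t-r},
\]
and (i) follows. The first bound in (ii) is (i) combined with \eqref{K}, with the time origin moved to $s$. The second is immediate from \eqref{op} and \eqref{V}. Finally, (iii) is clear for Lipschitz $J$, and extends by piecewise linear approximation. \eop

The next lemma reduces both notions of solution to a single equation in $L^\infty$.

\begin{lemma}\label{lred}
The following are equivalent: $u$ is a variational solution; $u$ is a mild solution; $u$ belongs to $\cC^\eta([0,T];L^\infty)$ and
\begin{equation}\label{eq}
u(t)=U(t,0)\varphi+V_0I(t),\qquad I(t)=I[u](t):=\int_0^tg(u)\,dr+\int_0^th(u)\,dW.
\end{equation}
\end{lemma}

\pf Let $u\in\mathcal B^{\alpha,2}$, and define $I$ by reading its last term as $\sum_i\lambda_i^{1/2}\int_0^th(u)e_i\,dB_i$. By the Schwarz inequality, for $F=h(u)e_i$ the integral on the right of \eqref{stieltjes} is at most $c(t-s)^{1/2}(1+\|u\|_{\alpha,2,T})$. Hence $I\in\cC^{\theta_0}([0,T];L^2)$, where $\theta_0=\eta+\alpha-\frac12>\frac12$.

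Let $B_i^m$ be the piecewise linear interpolation of $B_i$ with mesh $T2^{-m}$, and let $I^m$ be defined like $I$ with $B_i^m$ in place of $B_i$. By \eqref{good}, used with an exponent larger than $\eta$, we have $\sum_i\lambda_i^{1/2}[B_i^m-B_i]_\eta\to0$. Therefore $I^m\to I$ in $\cC^{\theta_0}([0,T];L^2)$.

For the stochastic integrands in \eqref{var} and \eqref{mild}, the integral on the right of \eqref{stieltjes} is also bounded uniformly in $i$. In the first case this follows from $v\in\cC^{1/2}([0,T];L^2)$. In the second it follows from
\[
\int_0^r\frac{\|U(t,r)-U(t,r')\|_{2\to2}}{(r-r')^{1+\alpha}}\,dr'\le c\int_0^\infty\min\Big(1,\frac{\tau}{t-r}\Big)\frac{d\tau}{\tau^{1+\alpha}}=c'(t-r)^{-\alpha}.
\]
We may thus compute these integrals for $B_i^m$ and let $m\to\infty$. We find that \eqref{mild} is the identity $u=y$, where $y:=U(\cdot,0)\varphi+V_0I$, and that \eqref{var} is the identity
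\begin{equation}\label{lin}
(v(t),u(t)-I(t))_2=(v(0),\varphi)_2+\int_0^t\big[(\partial_rv,u-I)_2-(\nabla v,k\nabla u)_2\big]dr .
\end{equation}

By Duhamel's formula, $y^m=U(\cdot,0)\varphi+V_0I^m$ satisfies \eqref{lin} with $(u,I)$ replaced by $(y^m,I^m)$. By Lemma \ref{lV}(ii), $y^m\to y$ in $H^1(D)$ uniformly in time, so the pair $(y,I)$ satisfies \eqref{lin}. Hence mild solutions are variational. Conversely, if $u$ is variational, then $u-y\in L^2(0,T;H^1(D))\cap L^\infty(0,T;L^2)$ is a weak solution of the homogeneous linear problem with zero initial value. It therefore vanishes (\cite{lsu}, Chapter III), and $u$ is mild.

Now let $u$ be mild. Lemma \ref{lV}(ii) gives $u\in\cC^{\theta_0}([0,T];L^2)$. So the stochastic part of $I$ is a Young integral, and $I\in\cC^\eta([0,T];L^2)$ by \eqref{young}. Suppose that $I\in\cC^\eta([0,T];L^p)$, and let $q\geq p$ be such that $\sigma\le\eta-\frac12$. Then $u$ and $h(u)$ belong to $\cC^{1/2}([0,T];L^q)$, and \eqref{young} gives $I\in\cC^\eta([0,T];L^q)$. After finitely many steps we reach $q=\infty$, and then $u\in\cC^\eta([0,T];L^\infty)$.

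Conversely, a function in this space that satisfies \eqref{eq} belongs to $\mathcal B^{\alpha,2}$, and has a bounded gradient by Lemma \ref{lV}(ii). It is thus a mild solution. \eop

From now on, for any path $W\in\cC^\eta([0,T];L^\infty)$ starting at $0$, a \emph{solution} is a function $u\in\cC^\eta([0,T];L^\infty)$ satisfying \eqref{eq}. Solutions are Lipschitz in $x$, uniformly in $t$, and we take them continuous on $\overline D\times[0,T]$.

\begin{lemma}\label{lcomp}
Let $(W^m)$ be bounded in $\cC^\eta([0,T];L^\infty)$ and converge uniformly to $W$. Let $\varepsilon_m\to\varepsilon$ and $\delta_m\to\delta$ in $\R$, and let $u^m$ be a solution for the data $(\varphi+\varepsilon_m,g+\delta_m,W^m)$. Then, along a subsequence, $u^m$ and $\nabla u^m$ converge uniformly to $u$ and $\nabla u$, where $u$ is a solution for $(\varphi+\varepsilon,g+\delta,W)$. Moreover, a solution exists for every $W$.
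\end{lemma}

\pf Let $I^m$ be the path associated with $u^m$ in \eqref{eq}, and set $N(t)=[u^m]_{\eta;[0,t]}$. By (L) and \eqref{young}, with $R$ independent of $m$,
\[
[I^m]_{\eta;[0,s]}\le R(1+N(s)),\qquad [I^m]_{\eta;[s,t]}\le R(1+N(s))+R(t-s)^\eta N(t).
\]
Lemma \ref{lV}(ii) then gives $N(t)\le R(1+N(s))+R(t-s)^\eta N(t)$. Iterating over intervals of a fixed small length, we bound $N(T)$, $[I^m]_\eta$ and $\nabla u^m$ uniformly in $m$.

By the Arzel\`a--Ascoli theorem, a subsequence of $(u^m)$ converges uniformly to some $u\in\cC^\eta([0,T];L^\infty)$. For $\theta\in(\frac12,\eta)$, interpolation shows that $h(u^m)\to h(u)$ and $W^m\to W$ in $\cC^\theta([0,T];L^\infty)$. Thus $I^m$ converges in that space to the path associated with $u$, and Lemma \ref{lV}(ii) yields the first assertion.

For the second, let $W^m$ be the piecewise linear interpolations of $W$. Since $\dot W^m$ is bounded, Picard iteration provides a bounded solution $u^m$ of the Duhamel equation. The path $I^m$ is Lipschitz, so $u^m$ is a solution in our sense, and the first assertion applies. \eop

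The following comparison principle does not presuppose uniqueness. It holds because, near a point of contact, the noise contributes $O(\tau^{\eta+1/2})=o(\tau)$ during a time $\tau$.

\begin{lemma}\label{lord}
Let $u_1$ be a solution. Let $u_2\in\cC^\eta([0,T];L^\infty)$ satisfy \eqref{eq} with $I[u_2](t)+\int_0^tf\,dr$ in place of $I(t)$, where $f$ is bounded and measurable and $f\ge\varepsilon>0$. Then $u_1\le u_2$.
\end{lemma}

\pf The function $z=u_2-u_1$ vanishes at $t=0$, is Lipschitz in $x$, and is $\eta$-H\"older continuous in $t$. Suppose that it takes negative values. For $\delta>0$ small, let $t>0$ be the first time at which $\min_{\overline D}z(\cdot,t)=-\delta$, and let $x$ be a point where this minimum is attained. Then $|z(y,t)|\le\delta+R|y-x|$. Set $J=I[u_2]-I[u_1]$. Applying \eqref{young} with the right endpoint as base point, we get, for $r<t$,
\[
|J(y,t)-J(y,r)|\le R\,(t-r)^\eta\big(\delta+|y-x|+(t-r)^{1/2}\big).
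\]
Together with \eqref{gauss} and \eqref{V}, this gives $|V_sJ(x,t)|\le R_1\tau^\eta(\delta+\tau^{1/2})$, where $\tau=t-s$ and $R_1$ does not depend on $\delta$ or $s$. By Lemma \ref{lV}(iii), and since $G\ge0$ and $U1=1$,
\[
-\delta=z(x,t)\ge[U(t,s)z(s)](x)+\varepsilon\tau-R_1\tau^\eta(\delta+\tau^{1/2}).
\]
Choose $\tau_0$ with $R_1\tau_0^\eta\le\frac12$ and $R_1\tau_0^{\eta-1/2}\le\frac\varepsilon2$. Then take $\delta<\varepsilon\tau_0$ and $s=(t-\tau_0)_+$. We obtain
\[
-\delta/2\ge[U(t,s)z(s)](x)+\varepsilon\tau/2 .
\]
If $s=0$, the right-hand side is positive. If $s>0$, it is at least $-\delta+\varepsilon\tau_0/2>-\delta/2$. Both cases are impossible. \eop

\pfof{a}

Lemmas \ref{lred} and \ref{lcomp} give equivalence and existence. Since $\eta$ may be taken arbitrarily close to $H$, they also give the stated regularity and the independence of $\alpha$.

Let $u^m$ be a solution with drift $g+\frac1m$. By Lemma \ref{lord}, for each $t$ it dominates every solution of the original equation on $[0,t]$. By Lemma \ref{lcomp}, a subsequence converges to a solution $\overline u=\overline u(W)$. Its restriction to $[0,t]$ is the largest solution on that interval, and so depends only on $W|_{[0,t]}$. The drifts $g-\frac1m$ produce $\underline u$ in the same way.

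By Lemma \ref{lcomp} again, $W\mapsto\overline u(W)(x,t)$ is upper semicontinuous on $\cC^\eta([0,t];L^\infty)$, and $W\mapsto\underline u(W)(x,t)$ is lower semicontinuous. In this space the noise is the almost sure limit of piecewise linear interpolations of its partial sums. Hence $\overline u$ and $\underline u$ are adapted.

Finally, \eqref{lin} with $v=1$ and \eqref{young} show that every solution satisfies
\[
(1,u(t)-\varphi)_2=(h(\varphi),W(t))_2+O(t)\qquad\text{as }t\to0.
\]
The first term on the right is a standard fBm multiplied by $\|C^{1/2}h(\varphi)\|_2$, which is positive if $h\circ\varphi\not\equiv0$. By the law of the iterated logarithm at the origin, it is almost surely not $O(t^H)$. \eop

We next prepare the proof of (b) with an estimate for linear equations.

\begin{lemma}\label{llin}
There are constants $c_0>0$ and $c_1\ge1$ with the following property. Let $z,A,E\in\cC^\eta([0,T];L^\infty)$ satisfy $z=V_0\big(\int_0^\cdot z\,dA+E\big)$. If $\Delta=[s,t]$ and $|\Delta|^\eta[A]_{\eta;\Delta}\le c_0$, then
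\[
\sup_{r\in\Delta}\|z(r)\|_\infty\le c_1\big(\|z(s)\|_\infty+[E]_\eta\big).
\]
\end{lemma}

\pf On $\Delta$ we have $z=\phi+y$, where $\phi(r)=U(r,s)z(s)$ and $y=V_s(\int_s^\cdot z\,dA+E)$. Both $y$ and $\phi=z-y$ are $\eta$-H\"older continuous, and $\|\phi'(r)\|_\infty\le c\|z(s)\|_\infty/(r-s)$. For $r_1<r_2$ in $\Delta$,
\[
\int_{r_1}^{r_2}\phi\,dA=\phi(r_2)\big(A(r_2)-A(r_1)\big)-\int_{r_1}^{r_2}\phi'(r)\big(A(r)-A(r_1)\big)\,dr .
\]
Since $r-s\ge r-r_1$, this has norm at most $c\|z(s)\|_\infty[A]_{\eta;\Delta}(r_2-r_1)^\eta$. We estimate $\int y\,dA$ by \eqref{young}, using $y(s)=0$. Lemma \ref{lV}(ii) then gives
\[
[y]_{\eta;\Delta}\le c\,[A]_{\eta;\Delta}\big(\|z(s)\|_\infty+|\Delta|^\eta[y]_{\eta;\Delta}\big)+c\,[E]_\eta .
\]
For $c_0$ small we can absorb the term containing $y$. We conclude with $\|z(r)\|_\infty\le\|z(s)\|_\infty+|\Delta|^\eta[y]_{\eta;\Delta}$. \eop

H\"older norms are too crude at the endpoint, and we replace them by an averaged quantity. Let $w(s,t)=\|W(t)-W(s)\|_\infty+(t-s)$ and $\Xi=\mathcal K_0w\ge w$. We call the intervals $[jT2^{-m},(j+1)T2^{-m}]$ dyadic of level $m$. On such an interval $\Delta=[t_0,t_2]$, with midpoint $t_1$, let $\rho^{(m)}$ take the constant value
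\[
|\Delta|^{-1}\,\Xi(t_0,t_1)^\gamma\,\Xi(t_1,t_2).
\]
Set $\rho_M=\sum_{m<M}\rho^{(m)}$. This random function depends only on the noise.

\begin{lemma}\label{lrho}
If $H(1+\gamma)\ge1$ and $1\le q<\infty$, then $\liminf_{M\to\infty}M^{-1}\|\rho_M\|_{L^q(0,T)}<\infty$ almost surely.
\end{lemma}

\pf By (C), $\|w(s,t)\|_{L^{2q}(\Omega)}\le c(t-s)^H$. By Minkowski's inequality and \eqref{K}, the same bound holds for $\Xi$. H\"older's inequality now gives
\[
\|\rho^{(m)}(r)\|_{L^q(\Omega)}\le c\,2^{-m(H(1+\gamma)-1)}\le c .
\]
Thus $\E\int_0^T(\rho_M/M)^q\,dr$ is bounded in $M$, and Fatou's lemma applies. \eop

\pfof{b}

We may assume that $\gamma=\frac1H-1$. Let $p=1/(1-\eta)$, and fix a realization for which Lemma \ref{lrho} holds with $q=2p$. Let $u,\tilde u$ be two solutions and $z=u-\tilde u$. Since $2\eta>1$, \eqref{young} gives $\|I[u](t)-I[u](s)\|_\infty\le R\,w(s,t)$. By Lemma \ref{lV}(i), therefore, $\|u(t)-u(s)\|_\infty\le R\,\Xi(s,t)$, and likewise for $\tilde u$.

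Write $g(u)-g(\tilde u)=bz$ and $h(u)-h(\tilde u)=az$, where $b$ is bounded and $a=\int_0^1h'(\tilde u+\theta z)\,d\theta$. The solutions being bounded, we have
\begin{equation}\label{a}
\|a(t)-a(s)\|_\infty\le R\min\big(\Xi(s,t),(t-s)^\eta\big)^\gamma .
\end{equation}
Let $a^M$ be obtained by freezing $a$ at the left endpoint of each dyadic interval of level $M$, and set
\[
A^M(t)=\int_0^tb\,dr+\int_0^ta^M\,dW,\qquad E^M(t)=\int_0^t(a-a^M)z\,dW .
\]
Then $z=V_0(\int_0^\cdot z\,dA^M+E^M)$. In what follows, $R$ does not depend on $M$.

On a dyadic interval $\Delta=[t_0,t_2]$ of level $M$, the integrand of $E^M$ equals $h(u)-h(\tilde u)-a(t_0)z$. It vanishes at $t_0$ and has $\eta$-H\"older seminorm at most $R$. Hence $[E^M]_{\eta;\Delta}\le R|\Delta|^\eta$. Any interval $[s,t]$ consists of whole intervals of level $M$ and at most two pieces of such intervals, so that
\begin{equation}\label{E}
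[E^M]_\eta\le R\,2^{-M(2\eta-1)}.
\end{equation}

Next, let $[t_0,t_2]$ be dyadic of level $m$, with midpoint $t_1$. The path $A^{m+1}-A^m$ is constant on $[t_0,t_1]$, and on $[t_1,t_2]$ its increments are those of $(a(t_1)-a(t_0))W$. By \eqref{a}, its increment over $[t_0,t_2]$ has norm at most $R\int_{t_0}^{t_2}\rho^{(m)}dr$, and its $\eta$-H\"older seminorm there is at most $R2^{-m\gamma\eta}$. Decomposing $[s,t]$ as before and summing over $m<M$, we get
\[
\|A^M(t)-A^M(s)\|_\infty\le R\Big((t-s)^\eta+\int_s^t\rho_M\,dr\Big).
\]
Put $\mu_M(\Delta)=\int_\Delta(M+\rho_M)^p\,dr$. H\"older's inequality yields $[A^M]_{\eta;\Delta}\le R(1+\mu_M(\Delta)^{1/p})$. If $\mu_M(\Delta)\le\varepsilon M^{p-1}$, then $|\Delta|\le\varepsilon/M$, and since $(p-1)/p=\eta$,
\[
|\Delta|^\eta[A^M]_{\eta;\Delta}\le R(\varepsilon^\eta+\varepsilon).
\]
We fix $\varepsilon>0$ so that the right-hand side is at most $c_0$.

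Let $M\to\infty$ along a sequence for which $\|\rho_M\|_{L^{2p}(0,T)}\le RM$. By the Schwarz inequality, $\mu_M([s,s+\delta])\le R\delta^{1/2}M^p$. So $[s,s+\delta]$ can be cut into $N\le1+R\delta^{1/2}M$ intervals, to each of which Lemma \ref{llin} applies. If $z(s)=0$, that lemma and \eqref{E} give
\[
\sup_{r\in[s,s+\delta]}\|z(r)\|_\infty\le R\,N\,c_1^N\,2^{-M(2\eta-1)} .
\]
For $\delta$ small enough, independently of $s$, the right-hand side tends to zero. Starting from $z(0)=0$, we conclude in finitely many steps that $z=0$. \eop

\pfof{c}

The assumption $H(1+\gamma)<1$ is equivalent to $\frac{2H-1}{1-\gamma}<H$. Increasing $\eta<H$ if necessary, we may suppose that $\frac{2H-1}{1-\gamma}<\eta$. We can then choose a large integer $N$, a real number $\mu$ and an even integer $\nu$ such that, with $\kappa=2N+2$,
\begin{equation}\label{par}
\frac{4+\kappa(2H-1)}{1-\gamma}<\mu<\nu<\kappa\eta-1 .
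\end{equation}
We take $\varphi(x)=-\sin^\nu(\pi x/2)$, which satisfies (I). For $n\ge1$ and $j\ge0$, set
\[
r_n=2^{-n},\qquad D_n=(r_n,2r_n),\qquad f_{n,j}(x)=\cos\Big(\pi j\,\frac{x-r_n}{r_n}\Big)\mathbf 1_{D_n}(x).
\]
The $f_{n,j}$ form an orthogonal basis of $L^2(0,1)$. Let
\[
j_n=2^{Nn},\qquad \ell_n=(r_n/j_n)^2=r_n^\kappa,\qquad a_{n,j_n}=r_n,\qquad a_{n,j}=2^{-j}\ell_nr_n\quad(j\ne j_n).
\]

\begin{lemma}\label{lbasis}
There exist a uniformly bounded orthonormal basis $(e_i)$ and numbers $\lambda_i>0$ satisfying (C) such that, for every $n\ge2$,
\begin{equation}\label{Wn}
W\mathbf 1_{D_n}=\sum_{j\ge0}a_{n,j}f_{n,j}\tilde B_{n,j},
\end{equation}
where the $\tilde B_{n,j}$ are independent standard fBms.
\end{lemma}

\pf Let $\hat f_{n,j}=f_{n,j}/\|f_{n,j}\|_2$, so that $\|\hat f_{n,j}\|_\infty\le2^{(n+1)/2}$. Partition the family $(\hat f_{1,j'})_{j'\ge0}$ into groups indexed by the pairs $(n,j)$ with $n\ge2$ and $j\ge0$, the group $(n,j)$ having $2^n-1$ members. Adjoin $\hat f_{n,j}$ to this group as its first member, and apply to the group the orthogonal Haar matrix of order $2^n$. The first column of this matrix is constant and equal to $2^{-n/2}$. The other nonzero entries of each row have moduli $2^{-1/2},2^{-1},\dots,2^{-n/2}$. We thus obtain $2^n$ orthonormal functions with the same span, all bounded by $\sqrt2+2\sum_{l\ge1}2^{-l/2}<7$.

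The functions obtained from all the groups form the basis $(e_i)$. To those from the group $(n,j)$ we assign the eigenvalue $a_{n,j}^2\|f_{n,j}\|_2^2$. Then $\sum_i\lambda_i^{1/2}\le\sum_{n,j}2^{n/2}a_{n,j}<\infty$. Formula \eqref{Wn} holds with $\tilde B_{n,j}=2^{-n/2}\sum B_i$, the sum running over the group. \eop

Each $f_{n,j}$ is an eigenfunction of $C$. Hence the range of $C^{1/2}$ contains $f_{1,0}+\sum_{n\ge2}2^{-n}a_{n,0}f_{n,0}$, which is positive almost everywhere. This justifies the claim made in Remark 2.

Write $P_t=U(t,0)$ for the Neumann heat semigroup, and set
\[
Z=V_0W,\qquad u^0(t)=P_t\varphi+Z(t).
\]

\begin{lemma}\label{lu0}
Almost surely there is $\tau>0$ such that $-R(x+\sqrt t)^\nu\le u^0(x,t)\le0$ on $[0,1]\times[0,\tau]$.
\end{lemma}

\pf By the method of images, the kernel of $P_s$ dominates the heat kernel of the line, and the kernels of $s^l\partial_s^lP_s$, $l=0,1,2$, obey Gaussian upper bounds. Since $x^\nu\le-\varphi(x)\le cx^\nu$, for small $t$ we have
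\begin{equation}\label{Pphi}
c\,(x+\sqrt t)^\nu\le-P_t\varphi(x)\le c'(x+\sqrt t)^\nu .
\end{equation}
Put $\Theta_n=r_n^{-\nu-1}(x+\sqrt t)^{\nu+1}$. As $\mathbf 1_{D_n}(y)\le(y/r_n)^{\nu+1}$, for every $f$ supported in $\overline D_n$ and every $s\le t$ we have
\begin{equation}\label{loc}
|s^l\partial_s^lP_sf(x)|\le c\,\|f\|_\infty\Theta_n,\qquad l=0,1,2.
\end{equation}
By \eqref{V}, any path $A$ supported in $\overline D_n$ therefore satisfies $|V_0A(x,t)|\le c[A]_\eta\Theta_n$.

The principal mode obeys a better bound. Let $n\ge2$. Since $j_n$ is even, the function $\phi_n=\pi^{-2}\ell_n(\mathbf 1_{D_n}-f_{n,j_n})$ belongs to $H^2_0(0,1)$, and $\phi_n''=f_{n,j_n}$. Thus $P_sf_{n,j_n}=\partial_sP_s\phi_n$. Applying \eqref{loc} to both $f_{n,j_n}$ and $\phi_n$ gives
\[
|P_sf_{n,j_n}(x)|+s|\partial_sP_sf_{n,j_n}(x)|\le c\min(1,\ell_n/s)\,\Theta_n .
\]
Since $\int_0^\infty s^{\eta-1}\min(1,\ell_n/s)\,ds=c\,\ell_n^\eta$, it follows that
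\[
|V_0(f_{n,j_n}\tilde B_{n,j_n})(x,t)|\le c\,[\tilde B_{n,j_n}]_\eta\,\ell_n^\eta\,\Theta_n .
\]

The random variable $\Gamma=\sum_{n\ge2}r_n\big([\tilde B_{n,j_n}]_\eta+\sum_j2^{-j}[\tilde B_{n,j}]_\eta\big)$ has finite expectation. By \eqref{Wn} and the two bounds above, $|V_0(W\mathbf 1_{D_n})(x,t)|\le c\,\Gamma\ell_n^\eta\Theta_n$ for $n\ge2$. Also, $|V_0(W\mathbf 1_{D_1})(x,t)|\le c[W]_\eta\Theta_1$. Summing over $n$ and using $\kappa\eta>\nu+1$, we get
\[
|Z(x,t)|\le R\,(x+\sqrt t)^{\nu+1}.
\]
In view of \eqref{Pphi}, this gives $|Z|\le|P_t\varphi|$ wherever $x+\sqrt t$ is small. Elsewhere the same inequality holds for small $t$, because $\|Z(t)\|_\infty\le Rt^\eta$. The lemma follows from \eqref{Pphi}. \eop

Since $h=1$ on $(-\infty,0]$, the function $u^0$ is a solution on $[0,\tau]$. Consequently
\begin{equation}\label{lower}
\underline u\le0\quad\text{on }[0,1]\times[0,\tau].
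\end{equation}
We now construct a solution that is positive on the boxes $Q_n=D_n\times[r_n^2,2r_n^2]$ for all large $n$.

Let $F(y)=\int_0^ydr/h(r)$ be the Lamperti transform. Fix $\varepsilon\in(0,1)$, and let $u^m$ be the solution with initial value $\varphi+\varepsilon$ driven by the piecewise linear interpolation $W^m$ of $W$. Its source term is bounded, so $\partial_tu^m$ and $\partial_x^2u^m$ are square integrable, and $\partial_xu^m$ is bounded. By the chain rule, $Y^m=F(u^m)$ satisfies the Neumann condition and
\[
\partial_tY^m=\partial_x^2Y^m+h'(u^m)(\partial_xY^m)^2+\dot W^m .
\]
By Lemma \ref{lcomp}, a subsequence of $(u^m)$ converges, together with its gradient, to a solution $u^\varepsilon$ with initial value $\varphi+\varepsilon$. Since $h'$ is continuous, we may pass to the limit in the Duhamel form and in the weak form of this equation. Thus $Y=F(u^\varepsilon)$ satisfies
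\begin{equation}\label{Ymild}
Y(t)=P_tF(\varphi+\varepsilon)+Z(t)+\int_0^tP_{t-s}\big[h'(u^\varepsilon)Y_x^2\big](s)\,ds
\end{equation}
and, for every $\zeta\in H^1(0,1)$,
\begin{equation}\label{Yweak}
(\zeta,Y(t)-Y(0)-W(t))_2=\int_0^t\big[(\zeta,h'(u^\varepsilon)Y_x^2)_2-(\zeta',Y_x)_2\big]ds .
\end{equation}
The roughness of the noise forces a lower bound on the gradient of $Y$.

\begin{lemma}\label{lenergy}
Almost surely there is $n_1$, independent of $\varepsilon$, such that
\[
\mathcal E_n:=\iint_{Q_n}Y_x^2\,dx\,dt\ge c\,r_n^5\,\ell_n^{2H-1}\qquad\text{for all }n\ge n_1 .
\]
\end{lemma}

\pf Let $\zeta=f_{n,j_n}-f_{n,2j_n}$. This function is Lipschitz and vanishes outside $D_n$, with $|\zeta|\le2$ and $|\zeta'|\le c\ell_n^{-1/2}$. It has a primitive that vanishes outside $D_n$ and is bounded by $\ell_n^{1/2}$. By \eqref{Wn}, $(\zeta,W)_2=\sigma_nB$, where $B$ is a standard fBm and $\sigma_n\ge r_n^2/2$.

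Divide $[r_n^2,2r_n^2]$ into $j_n^2$ intervals of length $\ell_n$. Let $\chi_l$ be the tent function of height one on the $l$-th interval, and put
\[
S_n=\sum_l\Big|\int\chi_l\,dB\Big|=\max_\chi\int\chi\,dB,
\]
where $\chi$ ranges over the functions $\sum_l\pm\chi_l$. By scaling and stationarity of increments, $\E S_n=c\,j_n^2\ell_n^H$. Since $|\chi|\le1$ and the kernel $|t-s|^{2H-2}$ is positive, each $\int\chi\,dB$ has variance at most $(j_n^2\ell_n)^{2H}$. By the Gaussian Poincar\'e inequality, the variance of the maximum $S_n$ obeys the same bound. Hence $\mathbb P(S_n<\frac12\E S_n)\le c\,j_n^{4H-4}$, which is summable. By the Borel--Cantelli lemma, almost surely
\[
\sigma_nS_n\ge c\,r_n^4\,\ell_n^{H-1}\qquad\text{for all large }n.
\]

Let $\chi$ attain the maximum. By \eqref{Yweak},
\[
\sigma_nS_n=\int\big[-\chi'\,(\zeta,Y)_2+\chi\,(\zeta',Y_x)_2-\chi\,(\zeta,h'(u^\varepsilon)Y_x^2)_2\big]\,dt .
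\]
We integrate by parts in $x$ in the first term, and use $|\chi'|\le2/\ell_n$ and $0\le h'\le1$. Since $|Q_n|=r_n^3$, this gives
\[
c\,r_n^4\,\ell_n^{H-1}\le c'\ell_n^{-1/2}\iint_{Q_n}|Y_x|\,dx\,dt+2\mathcal E_n\le c'\big(r_n^3\mathcal E_n/\ell_n\big)^{1/2}+2\mathcal E_n .
\]
So either $\mathcal E_n\ge c\,r_n^5\ell_n^{2H-1}$ or $\mathcal E_n\ge c\,r_n^4\ell_n^{H-1}$, and the second bound implies the first. \eop

We can now finish the construction. As $\varphi\le0$ and $F'\ge\frac12$ on $(-\infty,1]$, we have $F(\varphi+\varepsilon)\ge\varphi+\varepsilon/2$. By \eqref{Ymild} and Lemma \ref{lu0}, for all $n$ beyond some index independent of $\varepsilon$,
\begin{equation}\label{Ylow}
Y(x,t)\ge\frac\varepsilon2-R\,r_n^\nu+\int_0^tP_{t-s}\big[h'(u^\varepsilon)Y_x^2\big](x,s)\,ds\qquad\text{on }Q_n .
\end{equation}
The integrand is nonnegative. Therefore, for fixed $\varepsilon$, the inequality
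\begin{equation}\label{ind}
Y\ge r_n^\mu\quad\text{on }Q_n
\end{equation}
holds for all sufficiently large $n$.

Suppose that \eqref{ind} holds for some $n\geq n_1$. Since $F(y)\le y$, we have $u^\varepsilon\ge Y$, and so $h'(u^\varepsilon)\ge r_n^{\mu\gamma}$ on $Q_n$. For $(x,t)\in Q_{n-1}$ and $(y,s)\in Q_n$ we have $|x-y|\le3r_n$ and $2r_n^2\le t-s\le7r_n^2$, whence $G(x,t;y,s)\ge c/r_n$. Lemma \ref{lenergy} and \eqref{Ylow} then give
\[
Y\ge c\,r_n^{4+\mu\gamma+\kappa(2H-1)}-R\,r_{n-1}^\nu\qquad\text{on }Q_{n-1}.
\]
By \eqref{par}, $4+\mu\gamma+\kappa(2H-1)<\mu<\nu$. Hence the right-hand side is at least $r_{n-1}^\mu$ whenever $n>n_0$, for a random index $n_0$ \emph{that does not depend on $\varepsilon$}. By downward induction, \eqref{ind} holds for all $n\ge n_0$.

Finally, let $\varepsilon\to0$. Lemma \ref{lcomp} provides a solution with initial value $\varphi$ that is at least $r_n^\mu$ on $Q_n$ for all $n\ge n_0$. The same is then true of $\overline u$. Comparing with \eqref{lower}, we obtain $\underline u\le0<\overline u$ on $Q_n$ for all large $n$. \eop

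\pfof{d}

The function $h$ has constant sign. Replacing $(h,W)$ by $(-h,-W)$ if necessary, we may assume that $h>0$. Write $\psi=\sum_i\lambda_i^{1/2}\psi_ie_i$ with $\sum_i\psi_i^2<\infty$, and note that $\psi$ is bounded. For $\xi\in\R$, set
\[
W^\xi(t)=W(t)+\xi t\psi .
\]

Let $\xi<\xi'$. A solution $u$ driven by $W^{\xi'}$ satisfies the equation driven by $W^\xi$ with the additional source $f=(\xi'-\xi)\psi h(u)$. Since $u$ is bounded, $f$ is bounded and has a positive essential infimum. Lemma \ref{lord} therefore gives $\overline u(W^\xi)\le\underline u(W^{\xi'})$. It follows that, for each realization, the open intervals
\[
\Big(\int_0^T\!\!\int_D\underline u(W^\xi)\,dx\,dt,\ \int_0^T\!\!\int_D\overline u(W^\xi)\,dx\,dt\Big),\qquad\xi\in\R,
\]
are pairwise disjoint. At most countably many of them are nonempty, so $\underline u(W^\xi)=\overline u(W^\xi)$ for all but countably many $\xi$. The endpoints are jointly measurable in $(\xi,\omega)$, by the semicontinuity established in the proof of (a). By Fubini's theorem there is a deterministic $\xi$ such that $\underline u(W^\xi)=\overline u(W^\xi)$ almost surely.

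The function $t\mapsto t$ belongs to the Cameron--Martin space of fBm on $[0,T]$; see \cite{nvv}. Since $\sum_i\psi_i^2<\infty$, the Cameron--Martin theorem shows that the laws of $(B_i(t)+\xi\psi_it)_{i\ge1,\,t\le T}$ and $(B_i(t))_{i\ge1,\,t\le T}$ are equivalent. Hence so are the laws of $W^\xi$ and $W$. Thus $\underline u(W)=\overline u(W)$ almost surely, and every solution lies between these two. \eop

\end{document}
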